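\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\title[Dynamic asymptotic dimension and dynamical complexity]{Finite dynamic asymptotic dimension does not imply finite dynamical complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the number of sets allowed in one round of the decomposition game matters, and whether a winning strategy survives a quotient by a finite group. We answer both questions for group actions. There is a free action of $\Z^2$ on the Cantor set that has dynamic asymptotic dimension $2$ but does not have finite dynamical complexity. This answers a question of Guentner, Willett and Yu. More generally, every countable group containing $\Z^2$ has a free Cantor action without finite dynamical complexity, and the action can be made minimal if $\Z^2$ has infinite index. We also prove that finite dynamical complexity is not preserved by $n$-to-1 maps between free minimal Cantor actions, and that the games with $k$ and $k+1$ sets are inequivalent for every $k\ge 2$.
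\end{abstract}

\maketitle

\section{Introduction}

This paper is about the decomposition game of Guentner, Tessera and Yu \cite{GTY1,GTY2}. In each round a challenger names a scale, and a defender splits the space into two sets, each of which falls apart into simpler pieces at that scale. The space has finite decomposition complexity (FDC) if the defender can always reach bounded pieces.

When all scales are announced in advance one gets straight finite decomposition complexity \cite{DZ}. Dydak and Virk \cite{DV} proved that this property does not change if more than two sets are allowed in a round, and that coarsely $n$-to-1 functions preserve it. For the game itself both statements have remained out of reach. The first is the problem of comparing FDC with weak FDC \cite{GTY2} and with the $k$-fold versions of Ramras and Ramsey \cite{RR}. The second contains finite quotient permanence, which Kasprowski, Nicas and Rosenthal \cite{KNR} established for their regular FDC. The main evidence that two sets suffice is the theorem that finite asymptotic dimension implies FDC \cite{GTY2}.

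Guentner, Willett and Yu extended both notions to group actions, as dynamic asymptotic dimension \cite{GWY1} and finite dynamical complexity \cite{GWY2}. The metric notions for a group are recovered from its action on its Stone--\v Cech compactification. Finite dynamical complexity is the hypothesis of their proof of the Baum--Connes conjecture for actions, and it is the model for finite complexity of $C^*$-algebras \cite{WY}. They asked \cite[Appendix A]{GWY2} whether finite dynamic asymptotic dimension implies finite dynamical complexity. In dimensions $0$ and $1$ it does, by definition.

Our main result is that the implication fails in dimension $2$, for a free action of $\Z^2$ on the Cantor set (Theorem \ref{Main} and Corollary \ref{MainCor}). It fails for free minimal actions of $\Z^d$ when $d\ge 3$ (Corollary \ref{MinimalCor}). We also show that both theorems of Dydak and Virk are false for the dynamical game: $n$-to-1 maps do not preserve finite dynamical complexity (Theorem \ref{Quotient}), and each additional set makes the defender strictly stronger (Theorem \ref{Hierarchy}). We do not settle the corresponding questions for metric spaces.

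The proofs use periodic configurations and fixed points in trees \cite{Serre}. Periodic configurations were used to obstruct continuous structures by Gao, Jackson, Krohne and Seward \cite{GJKS}. The integrality argument in Section \ref{Labelings} is related to the example of Clark and Sadun \cite{CS} of a $\Z^2$-subshift without small cocycles.

\section{Preliminaries}

Groups are countable and carry a proper length function $|\cdot|$, whose closed balls about the identity are denoted $B_r$. Spaces are compact and metrizable. The \textbf{transformation groupoid} $\Gamma\ltimes X$ of an action is the space $\Gamma\times X$, where $(g,x)$ is viewed as an arrow from $x$ to $gx$. The unit space of a subgroupoid $H$ is denoted $H^{(0)}$. We call $H$ \textbf{bounded} if $|g|$ is bounded on it, that is, if $H$ is relatively compact.

Suppose $H$ is an open subgroupoid, $r\ge 0$, and $U\subset H^{(0)}$ is open. We write $H[r,U]$ for the open subgroupoid generated by all $(g,x)\in H$ with $|g|\leq r$ and $x\in U$.

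\begin{Definition}[Guentner--Willett--Yu \cite{GWY2} for $k=2$]\label{DefComplexity}
An open subgroupoid $H$ is \textbf{$k$-decomposable} over a collection $\mathcal C$ of open subgroupoids if for every $r$ there is an open cover $U_1,\ldots,U_k$ of $H^{(0)}$ with $H[r,U_i]\in\mathcal C$ for all $i$. Let $\D^k$ be the smallest collection that contains the bounded open subgroupoids and contains every $H$ that is $k$-decomposable over it. The action has \textbf{finite dynamical complexity} if $\Gamma\ltimes X\in\D^2$.
\end{Definition}

\begin{Definition}[Guentner--Willett--Yu \cite{GWY1}]
An \textbf{$r$-chain} in $U\subset X$ is a sequence $x_0,\ldots,x_l\in U$ together with elements $g_j\in B_r$ such that $x_j=g_jx_{j-1}$. The action has \textbf{dynamic asymptotic dimension} at most $n$ if for every $r$ there is an open cover $U_0,\ldots,U_n$ of $X$ such that the products $g_l\cdots g_1$, taken over all $r$-chains in all $U_i$, form a finite set.
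\end{Definition}

\begin{Observation}\label{DimObs}
If the dynamic asymptotic dimension is at most $n$, then $\Gamma\ltimes X\in\D^{n+1}$.
\end{Observation}
\begin{proof}
Take the cover for $2r$. In a product of generators of $(\Gamma\ltimes X)[r,U_i]$ and their inverses, every arrow has an end in $U_i$. The points of $U_i$ that are visited form a $2r$-chain, so the subgroupoid is bounded.
\end{proof}

\begin{Theorem}[Conley--Jackson--Marks--Seward--Tucker-Drob \cite{CJMST}]\label{FiniteDim}
Every free action of a virtually polycyclic group $\Gamma$ on the Cantor set has finite dynamic asymptotic dimension, equal to the asymptotic dimension of $\Gamma$.
\end{Theorem}

For $\Z^d$ with the sup norm, finiteness is elementary. Choose a finite clopen partition separating $x$ from $gx$ whenever $0<|g|\leq 3r$. Going through its members in turn, select a clopen set $A$ that meets each orbit in a maximal set with pairwise distances greater than $r$. A ball of radius $3r$ in an orbit contains at most $7^d$ points of $A$. The same greedy procedure therefore splits $A$ into $7^d$ clopen sets with pairwise distances greater than $3r$. Their $r$-neighborhoods form the required cover.

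All our negative results come from the next observation.

\begin{Observation}\label{Strategy}
Let $\mathcal L$ be a collection of unbounded open subgroupoids. Suppose that for each $H\in\mathcal L$ there is $r$ such that every open cover $U_1,\ldots,U_k$ of $H^{(0)}$ has $H[r,U_i]\in\mathcal L$ for some $i$. Then $\mathcal L\cap\D^k=\emptyset$.
\end{Observation}
\begin{proof}
The complement of $\mathcal L$ contains the bounded open subgroupoids and is closed under $k$-decomposability.
\end{proof}

Equivariant maps co-preserve membership in $\D^k$:

\begin{Lemma}\label{Pullback}
Suppose $\Lambda$ is a subgroup of $\Gamma$, with the restricted length function, and $\psi\colon\Omega\to X$ is a continuous $\Lambda$-equivariant map. If $\Gamma\ltimes X\in\D^k$, then $\Lambda\ltimes\Omega\in\D^k$.
\end{Lemma}
\begin{proof}
Put $H^\psi=\{(\lambda,\omega)\mid(\lambda,\psi(\omega))\in H\}$. Let $\mathcal C$ consist of those $H$ for which all open subgroupoids of $H^\psi$ belong to $\D^k$. It contains the bounded ones. If $H'\subset H^\psi$ and $U'=\psi^{-1}(U)\cap H'^{(0)}$, then $H'[r,U']\subset H[r,U]^\psi$. Hence $\mathcal C$ is closed under $k$-decomposability.
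\end{proof}

\begin{Remark}\label{Variant}
One can make the game easier for the defender. Let the challenger name only a compact subset $K$ of $H$, and ask only that the arrows of $K$ with both ends in $U_i$ generate a subgroupoid of a member of $\mathcal C$. We call this the \textbf{permissive game}. Observation \ref{Strategy}, for $\mathcal L$ closed under enlargement, and Lemma \ref{Pullback} hold for it with the same proofs. The proofs in Section \ref{Crystal} use only compact subsets of $H$, so they apply to the permissive game. So do those of Sections \ref{Plane} and \ref{Minimal} if $\Z^2$ is replaced by $\Z^3$.
\end{Remark}

Decompositions into two sets give rise to trees.

\begin{Lemma}\label{Tree}
Suppose a connected graph becomes simply connected when all its triangles are filled in. Color its vertices with two colors. Let $T$ be the graph whose vertices are the monochromatic components, two of them being joined if they contain adjacent vertices. Then $T$ is a tree, and color-preserving automorphisms act on $T$ without inversions.
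\end{Lemma}
\begin{proof}
Each triangle projects to an edge or a vertex, so the projection to $T$ extends over the triangles. Components are connected, so every loop in $T$ lifts to a loop and is therefore null-homotopic. The ends of an edge of $T$ have different colors, which excludes inversions.
\end{proof}

\begin{Lemma}[see \cite{Serre}]\label{SerreLemma}
Suppose a group $M$ acts on a tree without inversions.
\begin{enumerate}
\item If $M$ has a finite orbit, it fixes a vertex.
\item If $M$ is finitely generated abelian and fixes no vertex, there is a unique $M$-invariant line, called the \textbf{axis}. The group translates the axis through a nonzero homomorphism $\tau\colon M\to\Z$, and $|\tau(\lambda)|$ is the least distance by which $\lambda$ moves a vertex of the tree.
\end{enumerate}
\end{Lemma}

\section{Crystallographic groups and $n$-to-1 maps}\label{Crystal}

In this section $L$ is a lattice in a Euclidean space $E$ of dimension $m>0$. We fix a group $\Gamma$ of isometries of $E$ that preserves $L$ and whose subgroup $A$ of translations has odd index in $L$. The quotient $G=\Gamma/A$ is finite.

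The action of $\Gamma$ on $L$ extends to the Cantor set
$$X=\varprojlim L/2^jL.$$
The fibers of $X\to L/2^jL$ are the \textbf{cells} of level $j$. The group $A$ is transitive on the cells of each level. Thus the action is minimal, and the stabilizer $\Gamma_Y$ of a cell $Y$ has finite index in $\Gamma$ and maps onto $G$.

Let $\Gamma$ act diagonally on $\widetilde X=X\times G$. This action is free and minimal. It commutes with the free action of $G$ by right translations of the second factor, and $X=\widetilde X/G$.

\begin{Proposition}\label{Cover}
The action of $\Gamma$ on $\widetilde X$ has finite dynamical complexity.
\end{Proposition}
\begin{proof}
A basis of $A$ identifies $A$ with $\Z^m$ and $X$ with the $m$-th power of the $2$-adic integers. Choose a set-theoretic section $s\colon G\to\Gamma$. For $p=(x,g)$ put
$$y(p)=s(g)^{-1}x\in X,\qquad \beta(\gamma,p)=s(\gamma g)^{-1}\gamma s(g)\in A.$$
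Then $\beta$ is additive under composition of arrows and $y(\gamma p)=y(p)+\beta(\gamma,p)$. We prove by downward induction on $j$ that an open subgroupoid $H$ on which the coordinates $\beta_1,\ldots,\beta_j$ are bounded belongs to $\D^2$. For $j=m$ it is bounded.

Suppose $j<m$ and $r$ is given. Let $R$ bound $|\beta_{j+1}|$ on arrows of length at most $r$, and choose $2^t>2R$. Split $H^{(0)}$ into $U_1$ and $U_2$ according to whether the residue of $y_{j+1}$ modulo $2^{t+1}$ lies in $[0,2^t)$ or in $[2^t,2^{t+1})$. In a product of generators of $H[r,U_i]$ and their inverses, $\beta_{j+1}$ changes by at most $2R$ between consecutive visits to $U_i$. This is too little to cross a gap of $2^t$ residues. Hence $|\beta_{j+1}|\leq 2^t+2R$ on $H[r,U_i]$, and the inductive assumption applies.
\end{proof}

\begin{Lemma}\label{Cells}
Suppose that for each cell $Y$ there is a finite symmetric set $S\subset\Gamma_Y$ with the following property. Join $\gamma\in\Gamma_Y$ to $s\gamma$ for all $s\in S$. Whenever $Y'\subset Y$ is a cell and $\Gamma_Y$ is colored with $k$ colors so that each coset $\gamma\Gamma_{Y'}$ has one color, some monochromatic component is invariant under right multiplication by $\Gamma_{Y'}$. Then $\Gamma\ltimes X\notin\D^k$.
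\end{Lemma}
\begin{proof}
Let $\mathcal L$ consist of the open subgroupoids containing $\Gamma_Y\ltimes Y$ for some cell $Y$. Given such $H$ and $Y$, choose $r$ with $S\subset B_r$. Let $U_1,\ldots,U_k$ be an open cover of $H^{(0)}$.

By compactness there is a level at which every cell contained in $Y$ lies in some $U_i$. Fix such a cell $Y'$, and give $\gamma\in\Gamma_Y$ the least color $i$ with $\gamma Y'\subset U_i$. Some coset $\gamma\Gamma_{Y'}$ lies in a monochromatic component, of color $i$ say. For $\delta\in\Gamma_{Y'}$ and $x\in Y'$, a monochromatic path from $\gamma$ to $\gamma\delta$ expresses the arrow $(\gamma\delta\gamma^{-1},\gamma x)$ as a product of generators of $H[r,U_i]$. So $H[r,U_i]$ contains $\Gamma_{\gamma Y'}\ltimes\gamma Y'$. Apply Observation \ref{Strategy}.
\end{proof}

The group in the next proof is a Bieberbach group with first Betti number zero, of the kind studied in \cite{HS}.

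\begin{Theorem}\label{Quotient}
There are free minimal actions of a virtually abelian group on Cantor sets $\widetilde X$ and $X$, and an equivariant $9$-to-1 map $\widetilde X\to X$ which is the quotient by a free action of a finite group, such that the action on $\widetilde X$ has finite dynamical complexity and the action on $X$ does not.
\end{Theorem}
\begin{proof}
Let $\zeta=e^{2\pi i/3}$. Let $\Delta$ be the group of maps $z\mapsto\zeta^az+t$ of $\mathbb C$ with $t\in\Z[\zeta]$. Sending such a map to $(a,\ t\bmod(1-\zeta))$ is an epimorphism $\theta\colon\Delta\to\mathbb F_3^2$. Choose automorphisms $\alpha_1,\ldots,\alpha_4$ of $\mathbb F_3^2$ that carry $\{0\}\times\mathbb F_3$ to the four lines through the origin. Put $E=\mathbb C^4$, $L=\Z[\zeta]^4$, and
$$\Gamma=\{(\delta_1,\ldots,\delta_4)\in\Delta^4\mid \alpha_1\theta(\delta_1)=\cdots=\alpha_4\theta(\delta_4)\}.$$

The common value is an epimorphism $\Gamma\to\mathbb F_3^2$ with kernel $(1-\zeta)L$. An element with nonzero value is a nonzero translation in one coordinate and a nontrivial rotation in the other three. Thus $A=(1-\zeta)L$, which has index $81$ in $L$, and $G=\mathbb F_3^2$. The linear action of $G$ on $E$ fixes no nonzero vector. Every nontrivial element of $\Gamma$ is a nonzero translation in some coordinate, so $\Gamma$ acts freely on $X$.

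In view of Proposition \ref{Cover}, it remains to check the assumption of Lemma \ref{Cells} for $k=2$. The group $\Gamma_Y$ is finitely presented, so Lemma \ref{Tree} applies to its Cayley graph for a suitable $S$. We have to show that $\Gamma_{Y'}$ fixes a vertex of the resulting tree.

Suppose the normal subgroup $A'=A\cap\Gamma_{Y'}$ fixes no vertex. Its axis is then $\Gamma_{Y'}$-invariant, so $\tau\colon A'\to\Z$ is $G$-invariant up to sign. As $|G|$ is odd, $\tau$ is $G$-invariant. This forces $\tau=0$, a contradiction. Hence $A'$ fixes a vertex, $\Gamma_{Y'}$ has a finite orbit, and Lemma \ref{SerreLemma} finishes the proof.
\end{proof}

If finite stabilizers are allowed, any number of sets can be defeated. The argument is a covering version of the fixed point property of simplex reflection groups, see \cite{Farb}.

\begin{Theorem}\label{Hierarchy}
For every $n\ge 2$ there is a minimal action of a virtually abelian group $\Gamma$ on the Cantor set $X$ that has dynamic asymptotic dimension $n$ and satisfies $\Gamma\ltimes X\in\D^{n+1}\setminus\D^n$.
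\end{Theorem}
\begin{proof}
Let $L=\{x\in\Z^{n+1}\mid\sum x_i=0\}$ and $\Gamma=L\rtimes S_{n+1}$. This affine Weyl group is generated by the reflections in the facets of an $n$-simplex. Each $\Gamma_Y$ is conjugate to $\Gamma$ by a similarity of $E$, so it is generated in the same way.

We check the assumption of Lemma \ref{Cells} for $k=n$. Choose $R$ so that the open $R$-balls about the points $\gamma^{-1}(0)$, $\gamma\in\Gamma_Y$, cover $E$. Let $S$ consist of the elements of $\Gamma_Y$ that move $0$ by less than $2R$. Given a coloring, let $V_i$ be the union of the balls of color $i$. It is $\Gamma_{Y'}$-invariant, and its connected components correspond to the monochromatic components of color $i$.

The components of $V_1,\ldots,V_n$ cover $E$ with multiplicity at most $n$. By the Knaster--Kuratowski--Mazurkiewicz lemma, one of them meets every facet of the simplex that defines $\Gamma_{Y'}$. That component meets its image under each generating reflection, so it is $\Gamma_{Y'}$-invariant. This proves $\Gamma\ltimes X\notin\D^n$.

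By Observation \ref{DimObs} it remains to show that the dimension is at most $n$. The mirrors of $\Gamma$ triangulate $E$. Let $Q_i$ be the union of the closed stars, in the second barycentric subdivision, of the barycenters of $i$-simplices. The sets $Q_0,\ldots,Q_n$ are $\Gamma$-invariant and cover $E$. The stars in each $Q_i$ are uniformly bounded and uniformly separated.

Let $Y$ be the cell of level $j$ containing $0$. The sets $2^jQ_i$ are $\Gamma_Y$-invariant. Let $U_i$ be the union of the cells $\gamma Y$ with $\gamma^{-1}(0)\in2^jQ_i$. For an $r$-chain in $U_i$ starting in $\gamma_0Y$, put $\gamma_l=g_l\cdots g_1\gamma_0$. The points $\gamma_l^{-1}(0)$ lie in $2^jQ_i$, and the distance between consecutive ones is bounded in terms of $r$ alone. For large $j$ they all lie in one dilated star. Hence only finitely many products $\gamma_l\gamma_0^{-1}$ occur.
\end{proof}

\section{Spaces of labelings}\label{Labelings}

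The examples above depend on rotations, and they disappear on passing to a subgroup of finite index. We now turn to free abelian groups.

Let $\Lambda\cong\Z^d$. A \textbf{$\Lambda$-graph} is a countable locally finite simple graph with an action $x\mapsto x+\lambda$ of $\Lambda$ by automorphisms that is free on vertices, together with an invariant integer function $q(x)>\deg(x)$. A \textbf{labeling} of a set of vertices assigns to each of its elements $x$ a number in $\{1,\ldots,q(x)\}$ so that adjacent vertices get different numbers. The labelings of the whole graph form a compact zero-dimensional space $\Omega$, on which $\Lambda$ acts by $(\lambda\omega)(x)=\omega(x+\lambda)$.

\begin{Observation}\label{Greedy}
Let $S$ be a $\Lambda$-invariant set of vertices. Let $M$ be a subgroup of $\Lambda$, possibly trivial, such that no $x\in S$ is adjacent to a vertex of $x+M$. Every $M$-invariant labeling of an $M$-invariant subset of $S$ extends to an $M$-invariant labeling of $S$.
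\end{Observation}
\begin{proof}
Label the remaining $M$-orbits one at a time, using $q(x)>\deg(x)$.
\end{proof}

\begin{Definition}
A \textbf{seed} is a pair $(\pi,\Lambda_0)$, where $\pi$ is a labeling of a finite union of $\Lambda$-orbits and $\Lambda_0$ is a subgroup of finite index that fixes $\pi$. The set of $\omega\in\Omega$ extending $\pi$ is denoted $\Omega_\pi$. It is nonempty, compact and $\Lambda_0$-invariant.
\end{Definition}

Fix a seed $(\pi,\Lambda_0)$ and an isomorphism $\Lambda_0\cong\Z^d$. Let $\|\cdot\|$ be the resulting sup norm on $\Lambda_0$. A \textbf{path} is a finite sequence in $\Lambda_0$ whose steps have norm at most $2$. Given a continuous function $c\colon\Omega_\pi\to\{1,2\}$, every $\omega\in\Omega_\pi$ colors $\Lambda_0$ by $\lambda\mapsto c(\lambda\omega)$. Two points of $\Lambda_0$ are \textbf{linked} in $\omega$ if a monochromatic path joins them.

\begin{Proposition}\label{Key}
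Suppose $d\in\{2,3\}$. For every continuous $c\colon\Omega_\pi\to\{1,2\}$ there is a seed $(\pi',\Lambda')$ such that $\pi'$ extends $\pi$, $\Lambda'\subset\Lambda_0$, $c$ is constant on $\Omega_{\pi'}$, and one of the following holds:
\begin{itemize}
\item[(a)] all points of $\Lambda'$ are linked in every $\omega\in\Omega_{\pi'}$;
\item[(b)] $d=2$ and, for each finite $F\subset\Lambda'$, every point of $\Omega_{\pi'}$ is a limit of labelings $\omega\in\Omega_\pi$ in which all points of $F$ are linked.
\end{itemize}
\end{Proposition}

\begin{proof}
Write $\Lambda_0=\Z^d$. The value $c(\omega)$ depends only on the labels on a finite set $W$. Let $S$ be a finite union of $\Lambda$-orbits containing $W$ and the domain of $\pi$. Let $\Sigma$ be the set of labelings of $S$ that extend $\pi$.

Each $\eta\in\Sigma$ colors $\Z^d$. The graph on $\Z^d$ with edges of norm at most $2$ satisfies the assumption of Lemma \ref{Tree}, so we obtain a tree $T(\eta)$. The stabilizer of $\eta$ acts on it. An element $\lambda$ of the stabilizer fixes the vertex containing $x$ exactly when $x$ and $x+\lambda$ are linked in $\eta$.

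Suppose a subgroup $M\subset\Z^d$ of finite index fixes some $\eta\in\Sigma$ and fixes the vertex of $T(\eta)$ containing a point $x$. Then (a) holds with $\pi'=x\eta$ and $\Lambda'=M$. From now on we assume that this never happens. We will obtain (b) if $d=2$ and a contradiction if $d=3$.

By Lemma \ref{SerreLemma}, a subgroup $M$ of finite index fixing $\eta$ has an axis in $T(\eta)$ and a nonzero homomorphism $\tau\colon M\to\Z$. The points $0$ and $n\lambda$ are joined by a path with $\lceil n\|\lambda\|/2\rceil$ steps. Letting $n\to\infty$ gives
\begin{equation}\label{Slope}
|\tau(\lambda)|\leq\|\lambda\|/2\qquad\text{for all }\lambda\in M.
\end{equation}

\textbf{Step 1:} Two directions. As $S$ has finitely many orbits, Observation \ref{Greedy} shows that every subgroup of $\Z^d$ whose nonzero vectors are long enough fixes an element of $\Sigma$. Choose $\eta_1\in\Sigma$ fixed by a subgroup $M_1$ of finite index, with homomorphism $\tau_1$. Let $f\colon\Z^d\to\Z$ be an epimorphism proportional to $\tau_1$ on $M_1$. Choose a basis $u_1,\ldots,u_d$ of $\Z^d$ with $f(u_1)=1$ and $f(u_j)=0$ for $j>1$. Put
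$$M_2=\langle u_1+pu_2,\ p^2u_2,\ldots,p^2u_d\rangle.$$
In this basis every nonzero element of $M_2$ has a coordinate of absolute value at least $p$. So for large $p$ the group $M_2$ fixes some $\eta_2\in\Sigma$, with homomorphism $\tau_2$.

We claim $\tau_2$ is not proportional to $f$. Otherwise $\tau_2=\delta f$ on $M_2$, where $\delta=\tau_2(u_1+pu_2)$ is a nonzero integer. Take a standard basis vector $e$ with $f(e)\ne0$, and $n>0$ with $ne\in M_2$. Then $|\tau_2(ne)|\ge n$, contrary to \eqref{Slope}.

Let $\varphi\colon\Z^d\to\Z$ be a nonzero homomorphism proportional to $\tau_2$ on $M_2$. By the claim there is $v\in M_1\cap M_2$ with $\varphi(v)=0$ and $\tau_1(v)\ne0$. There are also linearly independent $w_1,\ldots,w_{d-1}\in\ker\tau_1$ with $\varphi(w_1)<0$.

\textbf{Step 2:} Gluing two half-spaces. Choose $h\colon S\to\Z$ with $h(z+\lambda)=h(z)+\varphi(\lambda)$ for $\lambda\in\Z^d$. Choose $K>0$ larger than the change of $h$ along any edge in $S$. Use $\eta_1$ on $\{h\leq0\}$, $\eta_2$ on $\{h\ge K\}$, and $\pi$ on its domain. This is a $v$-invariant labeling. No $z\in S$ is adjacent to a vertex of $z+\Z v$, because $v$ fixes $\eta_1$. Observation \ref{Greedy} gives a $v$-invariant extension $\eta\in\Sigma$.

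Choose $R$ so that $W+\lambda\subset\{h\leq0\}$ if $\varphi(\lambda)\leq-R$, and $W+\lambda\subset\{h\ge K\}$ if $\varphi(\lambda)\ge R$. The coloring given by $\eta$ agrees with that of $\eta_1$ on $\{\varphi\leq-R\}$ and with that of $\eta_2$ on $\{\varphi\ge R\}$.

As $\tau_2(v)=0$, some point is linked in $\eta_2$ to its translate by $v$. An element of $M_2$ moves the linking path into $\{\varphi\ge R\}$. Therefore $v$ fixes a vertex of $T(\eta)$.

\textbf{Step 3:} Merging components. Lifting a segment of the axis of $T(\eta_1)$, we get a path $P$ from a point $y$ to $y+v$, all of whose points belong to vertices of that axis. The axis is fixed pointwise by $\ker\tau_1$. So each $z\in P$ is linked in $\eta_1$ to $z+w_j$ for every $j$; fix such linking paths. After translating by a large multiple of $w_1$, we may assume that $P$ and all these paths lie in $\{\varphi\leq-R\}$.

The set $P+\Z v$ projects onto a $v$-invariant subtree of $T(\eta)$. The vertex of this subtree nearest to a fixed vertex of $v$ is itself fixed. Hence some $x\in P$ is linked in $\eta$ to $x+v$, and then to all of $x+\Z v$.

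Translate the chosen path from $x$ to $x+w_1$ by $av+bw_1$, where $b\ge0$. It stays in $\{\varphi\leq-R\}$, so it is monochromatic for $\eta$. We conclude that
\begin{equation}\label{Half}
\text{all points }x+av+bw_1\quad(a,b\in\Z,\ b\ge0)\quad\text{are linked in }\eta.
\end{equation}

\textbf{Step 4:} The case $d=2$. Put $\pi'=x\eta_1$ and $\Lambda'=\Z v+\Z w_1$. This is a seed, and $c$ is constant on $\Omega_{\pi'}$ as $W\subset S$. The labelings $\eta^b=(x+bw_1)\eta$ converge pointwise to $\pi'$ as $b\to\infty$. By \eqref{Half}, the points of a given finite set $F\subset\Lambda'$ are linked in $\eta^b$ for all large $b$.

Let $\omega'\in\Omega_{\pi'}$ and let $D$ be a finite set of vertices. For large $b$, the labeling $\eta^b$ agrees with $\omega'$ at all vertices of $S$ that are in $D$ or adjacent to $D$. By Observation \ref{Greedy}, $\eta^b$ and $\omega'|D$ have a common extension $\omega\in\Omega_\pi$. This proves (b).

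\textbf{Step 5:} The case $d=3$. Choose a finite set $D\subset S$ such that $x$ and $x+v$ are linked in every element of $\Sigma$ that agrees with $\eta$ on $D$. Start with $\eta_1$ and relabel $D$ as in $\eta$. Erase the label of each vertex outside $D$ that is adjacent to $D$ and at which $\eta$ and $\eta_1$ differ. What remains is a labeling. Extend it to $\xi\in\Sigma$. It differs from $\eta_1$ at finitely many vertices, all lying in $\{h>0\}$. Consequently all points $x+bw_1$ and $x+v+bw_1$ with $b\ge0$ are linked in $\xi$.

The group
$$M=\langle v+Nw_2,\ N^2w_1,\ N^2w_2\rangle\subset M_1$$
has finite index, and the length of its shortest nonzero vector tends to infinity with $N$. For large $N$ we can therefore perform the change from $\eta_1$ to $\xi$ at all its $M$-translates at once. The result $\xi_N\in\Sigma$ is fixed by $M$.

Consider the square grids $\Pi_a=x+av+\Z w_1+\Z w_2$ for $a=0,1$. Neighbors in either grid are linked in $\eta_1$ by a translate of one of two fixed paths. Such a link survives in $\xi_N$ unless it lies within a fixed distance of $M$. The lost links are thus confined to squares of bounded size, which are far apart when $N$ is large. The complement of such squares in a square grid is connected. So there is a constant $C$ such that, for large $N$ and each $a$, the points of $\Pi_a$ at distance more than $C$ from $M$ are all linked in $\xi_N$.

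Fix $b\ge0$ so that both $z=x+bw_1$ and $z+v$ have norm greater than $C$. They are linked in $\xi$. For large $N$ they are therefore linked in $\xi_N$, and both are at distance more than $C$ from $M$. The points $z+N^2w_1,\ z+N^2w_2\in\Pi_0$ and $z+v+Nw_2\in\Pi_1$ are $M$-translates of $z$, so they too are at distance more than $C$ from $M$. Thus $z$ is linked in $\xi_N$ to its translate by each generator of $M$. This means $M$ fixes a vertex of $T(\xi_N)$, contrary to our assumption.
\end{proof}

\section{Groups containing $\Z^2$}\label{Plane}

\begin{Theorem}\label{LabelThm}
Suppose $\Lambda\cong\Z^d$, $d\in\{2,3\}$, and $\Omega$ is the space of labelings of a $\Lambda$-graph. The action of $\Lambda$ on $\Omega$ does not have finite dynamical complexity. If $d=3$, the defender loses the permissive game as well.
\end{Theorem}
\begin{proof}
For an open subgroupoid $H$ and a finite set $F\subset\Lambda$, put
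$$O_F(H)=\{\omega\in\Omega\mid(\lambda,\omega)\in H\text{ for all }\lambda\in F\}.$$
Say $H$ is \textbf{large} over a seed $(\pi,\Lambda_0)$ if $\Omega_\pi\subset H^{(0)}$ and $\Omega_\pi$ lies in the closure of $O_F(H)$ for every finite $F\subset\Lambda_0$. Let $\mathcal L$ consist of the open subgroupoids that are large over some seed. None of them is bounded, and $\Lambda\ltimes\Omega$ is large over $(\emptyset,\Lambda)$. We verify the assumption of Observation \ref{Strategy}.

Suppose $H$ is large over $(\pi,\Lambda_0)$. Identify $\Lambda_0$ with $\Z^d$. Choose $r$ so that $|\lambda|\leq r$ for all $\lambda\in\Lambda_0$ with $\|\lambda\|\leq2$. Let $U_1,U_2$ be an open cover of $H^{(0)}$. As $\Omega_\pi$ is compact and zero-dimensional, there is a continuous $c\colon\Omega_\pi\to\{1,2\}$ with $\omega\in U_{c(\omega)}$. Take $(\pi',\Lambda')$ from Proposition \ref{Key}, and let $i$ be the value of $c$ on $\Omega_{\pi'}$. We claim $H'=H[r,U_i]$ is large over $(\pi',\Lambda')$. Its unit space contains $U_i$, hence $\Omega_{\pi'}$.

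Let $F\subset\Lambda'$ be finite with $0\in F$, and let $O$ be an open set meeting $\Omega_{\pi'}$. In either case of Proposition \ref{Key} there is $\omega\in O\cap\Omega_\pi$ such that $c(\omega)=i$ and all points of $F$ are linked to $0$ in $\omega$. Let $F'\subset\Lambda_0$ be the finite set of points on the linking paths. The set
$$\{\omega'\in O\mid\lambda\omega'\in U_i\text{ for all }\lambda\in F'\}$$
is a neighborhood of $\omega$. Since $H$ is large, it contains some $\omega'\in O_{F'}(H)$.

If $\lambda,\mu$ are consecutive points of a linking path, the arrow $(\mu-\lambda,\lambda\omega')$ belongs to $H$, has length at most $r$, and has both ends in $U_i$. Composing these arrows gives $\omega'\in O_F(H')$. This proves the claim and the first assertion.

If $d=3$, use instead the open subgroupoids that contain $\Lambda_0\ltimes\Omega_\pi$ for some seed. The challenger names the compact set $\{\lambda\in\Lambda_0\mid\|\lambda\|\leq2\}\times\Omega_\pi$. By Proposition \ref{Key}(a), its arrows with both ends in $U_i$ generate a subgroupoid containing $\Lambda'\ltimes\Omega_{\pi'}$.
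\end{proof}

Give a countable group $\Gamma$ the right-invariant metric $|gh^{-1}|$. For $n\ge1$ let $C_n$ be the space of functions $\omega\colon\Gamma\to\{1,\ldots,|B_n|+1\}$ that take different values at any two distinct points at distance at most $n$. The group acts on $C_n$ by $(g\omega)(h)=\omega(hg)$.

\begin{Theorem}\label{Main}
If $\Gamma$ contains a subgroup $\Lambda\cong\Z^2$, then its action on $\prod_{n\ge1}C_n$ is a free action on the Cantor set that does not have finite dynamical complexity.
\end{Theorem}
\begin{proof}
The product is the space of labelings of a $\Lambda$-graph with vertex set $\Gamma\times\mathbb N$, where $\Lambda$ acts by right multiplication. The label of any single vertex can be changed, so there are no isolated points. If $0<|g|\leq n$, then $g$ fixes no $\omega\in C_n$, as $\omega(g)\ne\omega(1)$. Hence the action is free. Apply Theorem \ref{LabelThm} and Lemma \ref{Pullback}.
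\end{proof}

\begin{Corollary}\label{MainCor}
There is a free action of $\Z^2$ on the Cantor set that has dynamic asymptotic dimension $2$ and does not have finite dynamical complexity.
\end{Corollary}
\begin{proof}
Combine Theorems \ref{Main} and \ref{FiniteDim}.
\end{proof}

\begin{Corollary}
Let $\Gamma$ be virtually polycyclic. All free actions of $\Gamma$ on the Cantor set have finite dynamical complexity if and only if $\Gamma$ is virtually cyclic.
\end{Corollary}
\begin{proof}
If $\Gamma$ is virtually cyclic, use Theorem \ref{FiniteDim} and Observation \ref{DimObs}. Otherwise $\Gamma$ has a poly-$\Z$ subgroup of Hirsch length at least $2$. That subgroup contains an extension of $\Z$ by $\Z$, hence a copy of $\Z^2$.
\end{proof}

\section{Minimal actions}\label{Minimal}

The action in Theorem \ref{Main} is far from minimal. We obtain minimality by the familiar device of writing prescribed patterns at sparse markers (compare \cite{GTWZ}). The markers will be kept away from $\Lambda$. In this section $\Lambda$ is a subgroup of $\Gamma$ of infinite index.

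\begin{Lemma}\label{Overwrite}
Let $Y$ be a finite product of spaces of the form $C_n$ or $\{0,1\}^\Gamma$, with a compatible metric. Let $O_1,\ldots,O_m$ be nonempty open subsets of $Y$ and let $\varepsilon>0$. For every sufficiently large $n$ there are a continuous $\Gamma$-equivariant map
$$\Phi\colon Y\times C_n\times\{0,1\}^\Gamma\to Y$$
and a $\Lambda$-fixed point $b^*\in\{0,1\}^\Gamma$ such that:
\begin{enumerate}
\item the orbit of each point in the image of $\Phi$ meets every $O_j$;
\item $\Phi(y,\omega,b^*)$ is within $\varepsilon$ of $y$ for all $y$ and $\omega$.
\end{enumerate}
\end{Lemma}
\begin{proof}
View $Y$ as the space of labelings of a graph on $\Gamma\times J$, with $J$ finite, whose edges have length at most some $t$. Place patterns that force membership in $O_1,\ldots,O_m$ far apart from each other, and extend greedily. This gives a labeling $P$ of some $B_R\times J$ such that the orbit of any extension of $P$ meets every $O_j$.

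Choose $\rho\ge R+t$ so that points of $Y$ agreeing over $B_{\rho-R-t}$ are within $\varepsilon$ of each other. Let $b^*$ be the indicator function of $\Gamma\setminus B_\rho\Lambda$. As $\Lambda$ has infinite index, there is $g_0\notin B_\rho\Lambda$. A point $w\lambda$ with $w\in B_\rho$ is within $\ell'=\rho+|g_0|$ of $g_0\lambda$. So every point of $\Gamma$ is within $\ell'$ of a point where $b^*=1$. Put $\ell=2R+3t$ and suppose $n\ge\ell+\ell'$.

Given $(\omega,b)\in C_n\times\{0,1\}^\Gamma$, select \textbf{markers} in two passes. Each pass treats the points of $\Gamma$ in increasing order of the values of $\omega$.
\begin{itemize}
\item[1.] Select each $g$ with $b(g)=1$ that has no earlier marker within distance $\ell$.
\item[2.] Select each $g$ that has no earlier marker within distance $\ell+\ell'$.
\end{itemize}
The set of markers is nonempty, and its points are more than $\ell$ apart. It is determined by a local rule that commutes with right translations. If $b=b^*$, the second pass selects nothing, so no marker lies in $B_\rho$.

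To define $\Phi(y,\omega,b)$, do the following at each marker $g$. Erase $y$ over $B_{R+t}g$ and write the translate of $P$ over $B_Rg$. Then give the remaining erased vertices the least available labels, in an order obtained by translating a fixed order of $B_{R+t}\times J$. No edge joins regions belonging to different markers. Thus $\Phi$ is well defined, continuous and equivariant, and it satisfies (1) and (2).
\end{proof}

\begin{Theorem}\label{MinimalThm}
If $\Gamma$ contains a subgroup $\Lambda\cong\Z^2$ of infinite index, then $\Gamma$ has a free minimal action on the Cantor set that does not have finite dynamical complexity.
\end{Theorem}
\begin{proof}
We construct spaces $Y_0=C_1$ and $Y_{k+1}=Y_k\times C_{n_k}\times\{0,1\}^\Gamma$, and maps $\Phi_k\colon Y_{k+1}\to Y_k$. Write $\Phi_{j,k}\colon Y_k\to Y_j$ for the composite maps, with $\Phi_{k,k}$ the identity. Once $Y_j$ is defined, fix a metric on it and a countable base $\{O_{j,i}\}_{i\ge0}$.

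Given $Y_k$, choose $\varepsilon_k>0$ so that points within $\varepsilon_k$ of each other have images within $2^{-k}$ under every $\Phi_{j,k}$. Apply Lemma \ref{Overwrite} to $\varepsilon_k$ and to those sets $\Phi_{j,k}^{-1}(O_{j,i})$, $i,j\leq k$, that are nonempty. This gives $n_k>k$, a map $\Phi_k$, and a $\Lambda$-fixed point $b^*_k$. Put $X=\varprojlim(Y_k,\Phi_k)$.

The action on $X$ is free because $n_k\to\infty$. Every nonempty open subset of $X$ contains the nonempty preimage of some $O_{j,i}$. Lemma \ref{Overwrite}(1), applied at a stage $k\ge i,j$, shows that every orbit meets this preimage. So the action is minimal, and $X$ is a Cantor set.

The product $\Omega=C_1\times\prod_{k\ge0}C_{n_k}$ is the space of labelings of a $\Lambda$-graph. Define $\Lambda$-equivariant maps $\psi_k\colon\Omega\to Y_k$ as follows. Let $\psi_0$ be the first projection, and let
$$\psi_{k+1}(\omega)=(\psi_k(\omega),\omega_k,b^*_k),$$
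where $\omega_k$ is the coordinate in the factor $C_{n_k}$. By Lemma \ref{Overwrite}(2), $\Phi_k\circ\psi_{k+1}$ is within $\varepsilon_k$ of $\psi_k$. Therefore, for each $j$, the maps $\Phi_{j,k}\circ\psi_k$ converge uniformly as $k\to\infty$. The limits define a continuous $\Lambda$-equivariant map $\Omega\to X$. Apply Theorem \ref{LabelThm} and Lemma \ref{Pullback}.
\end{proof}

\begin{Corollary}\label{MinimalCor}
For every $d\ge3$ there is a free minimal action of $\Z^d$ on the Cantor set that has dynamic asymptotic dimension $d$ and does not have finite dynamical complexity.
\end{Corollary}

\begin{Question}
Does every free minimal action of $\Z^2$ on the Cantor set have finite dynamical complexity?
\end{Question}

\begin{Question}
Given $k\ge3$, is there a free action of some $\Z^d$ on the Cantor set whose transformation groupoid does not belong to $\D^k$?
\end{Question}

\end{document}
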